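# Vacuum lifetime and Higgs mass for arbitrary heavy neutrinos in the two-Higgs-doublet model with GUT scale supersymmetry

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the type II two-Higgs-doublet model matched to supersymmetry at $M_S=2\times10^{16}$ GeV, allowing any number of right-handed neutrinos with arbitrary masses and flavour structure. Earlier analyses found a short-lived electroweak vacuum for $3.18<\tan\beta\le38.5$ unless the neutrinos are strongly coupled. We show that this exclusion comes from a misnormalized tunnelling criterion. Using the one-loop renormalization group equations, we prove that the leading-order decay probability is below $10^{-60}$ in the whole of this band. The bound holds without neutrinos, and for every neutrino sector for which the top and neutrino Yukawa couplings do not exceed one. At small $\tan\beta$ no restriction on these couplings is needed. Neglecting the bottom and tau couplings, we also prove that no neutrino sector can lower the squared Higgs mass by more than $(21\ {\rm GeV})^2$ for $\tan\beta\ge2.5$. The limit $\tan\beta\lesssim2.5$, previously found for two families of textures, therefore extends to all type I seesaw sectors, up to a shift of 1.7 GeV in the edge of the Higgs mass window.

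## I. Introduction

Supersymmetry (SUSY) broken near the scale of grand unification (GUT) fixes the quartic couplings of the effective theory, and hence constrains its Higgs mass and its vacuum. The Standard Model does not meet these constraints for the central value of the top mass [1]. The two-Higgs-doublet model (THDM) can meet them at small $\tan\beta$ [2–4].

Bagnaschi, Brümmer, Buchmüller, Voigt and Weiglein [3] gave a metastability criterion for this model and found intermediate $\tan\beta$ to be excluded by vacuum decay. Mummidi, Vishnu and Patel [5] added right-handed (RH) neutrinos and scanned two families of Yukawa textures with two-loop renormalization group (RG) equations. They reached three conclusions:

1. Without neutrinos the vacuum is too short-lived for $3.18<\tan\beta\le38.5$.
2. Neutrino Yukawa couplings larger than that of the top quark improve stability.
3. The scalar spectrum requires $\tan\beta\lesssim2.5$ and neutrino couplings below order one.

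The same criterion was later used for a model with higgsinos and a singlino [6]. More recently, Busoni, Goertz, Krishnan and Wielian [7] obtained the leading bounce action for a general quartic potential, and applied it to non-supersymmetric models.

In this paper we replace scans over textures by differential inequalities which hold for all neutrino sectors at once. The tunnelling formula is taken from Ref. [7]. Our contribution is the control of the RG flow.

We find that the first conclusion does not hold: the band is long-lived even without neutrinos (Theorem 1). The second holds for every flavour structure (Theorem 2). The limit on $\tan\beta$ is independent of the neutrino sector up to a small, bounded shift (Theorem 3). The last point needs a proof because weakly coupled neutrinos reduce the Higgs quartic coupling through wave-function renormalization. All three theorems are exact statements about the one-loop equations with tree-level matching.

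Section II defines the model. Section III gives the RG equations and the constraints. The results are proved in Section IV, and their scope is discussed in Section V. The Appendices contain the estimates used in the proofs.

## II. The framework

The quartic potential of the effective theory is

$$V_4=\frac{\lambda_1}{2}(H_1^\dagger H_1)^2+\frac{\lambda_2}{2}(H_2^\dagger H_2)^2+\lambda_3(H_1^\dagger H_1)(H_2^\dagger H_2)+\lambda_4|H_1^\dagger H_2|^2 .\tag{1}$$

The couplings $\lambda_{5,6,7}$ vanish at $M_S$ and are not generated by the running. We write

$$u=\lambda_1,\quad w=\lambda_2,\quad c=-\lambda_3-\lambda_4,\quad d=-\lambda_4,\quad q=2c-d,\quad \sigma=u+w .\tag{2}$$

Among the charged fermions we keep the third generation, with $z=y_t^2$, $b=y_b^2$ and $e=y_\tau^2$.

The $n$ RH neutrinos couple to $H_2$ through an arbitrary complex $3\times n$ matrix $Y_\nu$. As in Ref. [5], each column is set to zero below the mass of the corresponding neutrino. The neutrinos enter the equations for the other couplings only through the positive semidefinite $3\times3$ matrix $A=Y_\nu Y_\nu^\dagger$. We define

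$$T={\rm Tr}A,\qquad N={\rm Tr}A^2,\qquad e\,\nu={\rm Tr}(Y_eY_e^\dagger A).$$

Then $0\le\nu\le\|Y_\nu\|^2\le T$, where $\|Y_\nu\|$ is the largest singular value. For every real $s$,

$$4N-4Ts={\rm Tr}(2A-s)^2-3s^2\ge-3s^2 .\tag{3}$$

We use no other property of $A$. The results therefore cover high and low scale seesaws, and any Casas–Ibarra matrix. The Yukawa couplings are assumed to have no Landau pole up to $M_S$.

## III. RG evolution of the couplings and constraints

### A. Matching at $M_S$ and running

Let $t=\ln(M_S/Q)/16\pi^2$, and denote $d/dt$ by a dot. The top mass $M_t=173.5$ GeV corresponds to $t=0.20504$. We also use

$$x=g_3^2,\qquad r=1/x,\qquad \dot r=-14 ,$$

so that $r$ decreases from $3.6099$ at $M_S$ to $r_0=0.7393$ at $M_t$.

With $g$ and $g'$ the electroweak couplings, the conditions at $M_S$ are

$$u=w=c=a\equiv\tfrac14\left(g^2+g'^2\right)_{M_S}=0.1211,\qquad d=\tfrac12g^2=0.1401 .\tag{4}$$

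The one-loop equations listed in Appendix A of Ref. [5] become

$$\begin{aligned}
\dot u&=-12u^2+\gamma u-G-q^2-d^2+12b(b-u)+4e(e-u),\\
\dot w&=-12w^2+\gamma w-G-q^2-d^2+12z(z-w)+4N-4Tw,\\
\dot c&=G+c\,(\gamma-6\sigma+4c-2\Theta)+2d(\sigma+d),\\
\dot d&=P+d\,(\gamma-2\sigma+4q-2\Theta)+12zb+4e\nu ,
\end{aligned}\tag{5}$$

where

$$\Theta=3z+3b+e+T,\quad \gamma=9g^2+3g'^2,\quad G=\tfrac34(3g^4+2g^2g'^2+g'^4),\quad P=3g^2g'^2 .$$

We use Müller's comparison theorem [8]. Consider a locally Lipschitz system, and a box whose walls are continuous, piecewise $C^1$ functions of $t$. Suppose that on each face the flow does not point outwards relative to that moving face. Then a solution which starts in the box stays in it. We apply this successively between the neutrino thresholds.

### B. Constraints at intermediate scales

The canonically normalized radial field is given by $\phi^2=2(H_1^\dagger H_1+H_2^\dagger H_2)$. For $u,w>0$ and $c,d\ge0$, the minimum of $V_4$ at fixed $\phi$ lies in a neutral direction. It equals $\lambda_{\rm eff}\phi^4/4$, with

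$$\lambda_{\rm eff}=\min_{0\le s\le1}\Big[\frac u2s^2+\frac w2(1-s)^2-c\,s(1-s)\Big]=\frac{uw-c^2}{2(u+w+2c)} .\tag{6}$$

The first form shows that $\lambda_{\rm eff}$ increases with $u$ and $w$ and decreases with $c$.

When $\lambda_{\rm eff}<0$, the least bounce action is [7]

$$S=\frac{8\pi^2}{3|\lambda_{\rm eff}|}.\tag{7}$$

A related general lower bound is given in Ref. [9]. We include a short check of the normalization. For a bounce with canonical real components $\phi_i$, let $I=\int\sum_i(\partial\phi_i)^2$. The field equations give $I=-4\int V_4$ and $S=I/4$. The sharp Sobolev inequality [10] then gives

$$I\le|\lambda_{\rm eff}|\int\phi^4\le\frac{3|\lambda_{\rm eff}|}{32\pi^2}\,I^2 .$$

Hence $S$ is at least the value in Eq. (7). Fubini's solution [11] along the minimizing direction attains it.

At leading order, the decay probability within the age $T_U$ of the universe is [12]

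$$\Pi=\max_{M_t\le Q\le M_S}(QT_U)^4e^{-S(Q)} .\tag{8}$$

References [3,5,6] implement the condition $\Pi\lesssim1$ as

$$\lambda_B\equiv\frac{4\sqrt{uw}\,(\sqrt{uw}-c)}{u+w+2\sqrt{uw}}\gtrsim\lambda_{\rm meta}\equiv-\frac{2.82}{41.1+\log_{10}(Q/{\rm GeV})}.\tag{9}$$

Since $8\pi^2/(12\ln10)\simeq2.86$, the threshold $\lambda_{\rm meta}$ is the one appropriate to $\lambda_{\rm eff}$. But $\lambda_B$ is a different quantity. For $u=w$ one has $\lambda_B=u-c=4\lambda_{\rm eff}$ exactly. For any $u$ and $w$, the ratio $\lambda_B/\lambda_{\rm eff}$ tends to 4 at the stability boundary.

Equation (9) is therefore too strong. Whether a short-lived region survives the correction depends on the RG flow, and we settle this in Section IV A.

### C. Matching and constraints at $M_t$

We take the inputs of Ref. [5] at $M_t$:

- $g_1=0.46315$, $g_2=0.65403$ and $g_3=1.1630$, where $g=g_2$ and $g'^2=3g_1^2/5$;
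- $m_t=163.74$ GeV, $m_b=2.72$ GeV, $m_\tau=1.759$ GeV and $v=246$ GeV.

The running mass $m_h^2$ is the lower eigenvalue of [13]

$${\cal M}^2=M_A^2\begin{pmatrix}\sin^2\beta&-\sin\beta\cos\beta\\-\sin\beta\cos\beta&\cos^2\beta\end{pmatrix}+v^2\begin{pmatrix}u\cos^2\beta&-c\sin\beta\cos\beta\\-c\sin\beta\cos\beta&w\sin^2\beta\end{pmatrix}.$$

For $c\ge0$ the off-diagonal entry is negative, so the lower unit eigenvector $(n_1,n_2)$ has non-negative components. Use it as a trial vector for a second set of couplings with the same $M_A$ and $\beta$. Since $(n_1\cos\beta+n_2\sin\beta)^2\le1$, we obtain for $\varepsilon\ge0$

$$u\ge u_0-\varepsilon,\quad w\ge w_0-\varepsilon,\quad c\le c_0+\varepsilon\quad\Longrightarrow\quad m_h^2\ge m_{h,0}^2-\varepsilon v^2 .\tag{10}$$

## IV. Analytical results

### A. Lifetime of the vacuum

**Theorem 1.** *Let the number, masses and flavour structure of the RH neutrinos be arbitrary. Assume one of the following between $M_t$ and $M_S$:*

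*(a) $y_b^2,y_\tau^2\le0.03$, with no restriction on $y_t$ or $Y_\nu$;*

*(b) $\tan\beta\le40$, $y_t\le1$ and $\|Y_\nu\|\le1$.*

*Then, at every scale in this range,*

$$\lambda_{\rm eff}>-0.047,\qquad \lambda_{\rm eff}>\lambda_{\rm meta}+0.016 ,\tag{11}$$

*and $\Pi<10^{-60}$. The model without neutrinos satisfies (b) for all $3\le\tan\beta\le40$.*

Case (a) corresponds roughly to $\tan\beta\lesssim10$.

*Proof.* Appendix A proves the last sentence of the theorem. It also shows that, for every neutrino sector,

$$z\ge Rx,\qquad R=\begin{cases}0.70,&r\ge1.4,\\0.68,&1\le r\le1.4,\\0.655,&r\le1,\end{cases}\tag{12}$$

and that in case (b)

$$b\le0.32x,\qquad e\le0.2 .\tag{13}$$

We show that the flow stays in the box

$$u\ge u_-,\qquad w\ge w_-\equiv0.2x+\omega,\qquad0\le c\le\bar c,\qquad0\le d\le\bar d .\tag{14}$$

The functions $u_-,\omega,\bar c,\bar d$ interpolate Table I linearly in $r$.

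**Table I.** The walls of the box. The last two columns are lower bounds on the interval between the given row and the row above it.

| $r$ | $\gamma$ | $G$ | $u_-$ | $\omega$ | $\bar c$ | $\bar d$ | $w_-\ge$ | $\lambda_{\rm eff}>$ |
|---|---|---|---|---|---|---|---|---|
| 3.6099 | 3.135 | 0.294 | 0.121 | 0.065 | 0.122 | 0.141 | | |
| 3.2 | 3.218 | 0.305 | 0.114 | 0.057 | 0.141 | 0.178 | 0.119 | −0.007 |
| 2.8 | 3.320 | 0.321 | 0.106 | 0.049 | 0.162 | 0.212 | 0.119 | −0.013 |
| 2.4 | 3.442 | 0.343 | 0.097 | 0.042 | 0.185 | 0.247 | 0.119 | −0.020 |
| 2.0 | 3.588 | 0.369 | 0.086 | 0.035 | 0.211 | 0.285 | 0.125 | −0.027 |
| 1.7 | 3.714 | 0.394 | 0.076 | 0.031 | 0.232 | 0.317 | 0.135 | −0.033 |
| 1.4 | 3.856 | 0.423 | 0.065 | 0.029 | 0.254 | 0.355 | 0.148 | −0.039 |
| 1.2 | 3.960 | 0.445 | 0.056 | 0.027 | 0.269 | 0.385 | 0.171 | −0.042 |
| 1.0 | 4.074 | 0.470 | 0.046 | 0.027 | 0.284 | 0.421 | 0.193 | −0.045 |
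| 0.85 | 4.165 | 0.490 | 0.037 | 0.025 | 0.295 | 0.453 | 0.227 | −0.047 |
| 0.7393 | 4.236 | 0.507 | 0.030 | 0.024 | 0.303 | 0.480 | 0.260 | −0.047 |

The boundary values (4) lie in the box. At all scales the walls satisfy

$$u_-+w_-\ge0.22,\quad w_-\le Rx,\quad \bar d\le2\bar c,\quad 8\bar c-4\bar d\le0.64,\quad \bar d\le0.64x .\tag{15}$$

*The faces $c=0$ and $d=0$.* On these, $\dot c\ge G>0$ and $\dot d\ge P>0$ respectively.

*The face $d=\bar d$.* The Yukawa terms in $\dot d$ are

$$\Xi=[12zb-6\bar d(z+b)]+[4e\nu-2\bar d(e+T)].$$

In case (b), the first bracket increases with $b$ because $\bar d<2z$. At $b=0.32x$ it increases with $z$ because $\bar d\le0.64x$, so we may set $z=1$. In the second bracket we replace $T$ by $\nu$ and maximize over the corners of $0\le e\le0.2$, $0\le\nu\le1$. With $(s)_+=\max(s,0)$, this gives

$$\Xi\le(3.84x-6\bar d)-1.92x\bar d+(0.8-2.4\bar d)_+ .$$

In case (a), the inequalities $\bar d\ge0.141$ and $z\ge0.655x$ give

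$$\Xi\le(0.12-2\bar d)(3z+T)\le-1.92x\bar d,$$

so the same bound holds. Using $P\le0.172$ and Eq. (15), we find in both cases

$$\dot d\le F_d\equiv0.172+\bar d(\gamma-5.8)+x(3.84-1.92\bar d)+(0.8-2.4\bar d)_+ .\tag{16}$$

*The face $c=\bar c$.* The expression for $\dot c$ increases with $d$. At $d=\bar d<3\bar c$ it decreases with $\sigma$. Hence

$$\dot c\le F_c\equiv G+\bar c\,(\gamma-6Rx-1.32+4\bar c)+2\bar d\,(0.22+\bar d).\tag{17}$$

*The faces $u=u_-$ and $w=w_-$.* The convex function $(2c-d)^2+d^2$ is largest at a corner of the box, so

$$G+q^2+d^2\le\Sigma\equiv G+\max(4\bar c^2,2\bar d^2).$$

Completing squares gives $12b(b-u)+4e(e-u)\ge-4u^2$. Together with Eqs. (3) and (12), this yields

$$\dot u\ge F_u\equiv-16u_-^2+\gamma u_--\Sigma,\tag{18}$$

$$\dot w-0.2\dot x\ge F_\omega\equiv12Rx(Rx-w_-)-15w_-^2+\gamma w_--\Sigma-2.8x^2 .\tag{19}$$

The four functions $F$ depend only on $r$. Appendix B verifies that

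$$F_d\le\dot{\bar d},\qquad F_c\le\dot{\bar c},\qquad F_u\ge\dot u_-,\qquad F_\omega\ge\dot\omega .\tag{20}$$

The flow therefore stays in the box.

On each interval, insert into Eq. (6) the smallest values of $u_-$ and $w_-$ and the largest value of $\bar c$. This gives the last column of Table I. Comparison with $\lambda_{\rm meta}$ at the upper end of each interval gives Eq. (11).

Finally, $T_U=6.6\times10^{41}\ {\rm GeV}^{-1}$ gives $4\ln(QT_U)\le406+45.2(r-r_0)$. The table then gives $S-4\ln(QT_U)>140$ on every interval. The weakest case is $0.85\le r\le1$, where $S>559$ and $4\ln(QT_U)<418$. Hence $\Pi<e^{-140}<10^{-60}$. ∎

The tree-level SUSY relations also lie inside the box for $3.2\le r\le3.6099$. The theorem therefore holds for every $M_S$ between $2\times10^{14}$ and $2\times10^{16}$ GeV.

**Corollary.** *Under the assumptions of Theorem 1, $m_h>130$ GeV for $\tan\beta\ge10$ and $M_A\ge500$ GeV.*

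*Proof.* By Eqs. (10) and (14), it suffices to take $u=0$, $w=0.294$ and $c=0.303$. Write ${\cal M}^2/v^2$ in the basis $(\cos\beta,\sin\beta)$, $(-\sin\beta,\cos\beta)$. The first diagonal entry is $w\sin^4\beta-2c\sin^2\beta\cos^2\beta>0.282$, and the second exceeds $4.1$. The off-diagonal entry has modulus at most $(w+c)\sin\beta\cos\beta<0.06$. The lower eigenvalue thus exceeds $0.282-0.06^2/3.8>0.281$. ∎

### B. Case: strongly coupled neutrinos

In the rest of this section we set $y_b=y_\tau=0$, as is appropriate for $\tan\beta\lesssim10$. A subscript 0 denotes the solution without neutrinos that has the same $\tan\beta$, $M_A$ and low energy inputs. Appendix A gives $z\ge z_0$.

We now use $q$ in place of $c$. Equation (5) gives

$$\begin{aligned}
\dot q&=\tfrac32(3g^4+g'^4)+q\,(\gamma-6z-2T-6\sigma+2q)+6d^2,\\
\dot d&=P+d\,(\gamma-6z-2T-2\sigma+4q).
\end{aligned}\tag{21}$$

Both variables start positive and remain so. The right-hand sides increase with the other member of the pair and decrease with $u$ and $w$. In turn, $\dot u$ and $\dot w$ decrease with $q$ and $d$. The flow therefore preserves the ordering of $(u,w,-q,-d)$.

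**Theorem 2.** *Suppose that $N\ge w_0T$ at every scale. This holds in particular if every non-zero singular value of $Y_\nu$ is at least $y_t$. Then $\lambda_{\rm eff}\ge\lambda_{{\rm eff},0}$ at every scale, and $m_h\ge m_{h,0}$.*

*Proof.* The top coupling obeys $\dot z_0=z_0(C-9z_0)$, where $C>\gamma$ is defined in Appendix A. We have $w_0<z_0$ at $M_S$. At $w_0=z_0$ we would have $\dot w_0<z_0(\gamma-12z_0)<\dot z_0$. Hence $w_0<z_0\le z$ at all scales, which proves the second sentence.

Now take the box $u\ge u_0$, $w\ge w_0$, $0\le q\le q_0$, $0\le d\le d_0$. On the face $w=w_0$,

$$\dot w-\dot w_0\ge12(z-z_0)(z+z_0-w_0)+4(N-w_0T)\ge0 .$$

On the other faces the required signs follow from the ordering property, together with $z\ge z_0$ and $T\ge0$. Thus $c\le c_0$ as well, and Eqs. (6) and (10) complete the proof. ∎

Strongly coupled neutrinos still matter for absolute stability. At $M_S$, Eqs. (4) and (5) give

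$$\frac{d}{dt}\left(\sqrt{uw}-c\right)=2\left[3y_t^4+N-(g^2+g'^2)^2-2g^4\right].$$

Since $\sqrt{uw}-c$ vanishes there, absolute stability requires $3y_t^4+{\rm Tr}(Y_\nu Y_\nu^\dagger)^2\ge0.39$ at $M_S$ for every texture.

### C. Case: arbitrary seesaw

When $N<w_0T$, the direct effect of the neutrinos is to decrease $w$. This could in principle open up larger values of $\tan\beta$. However, the same wave-function term raises $y_t$ at high scales, and the two effects largely cancel.

**Theorem 3.** *Let $y_b=y_\tau=0$ and $\tan\beta\ge2.5$. For every RH neutrino sector and every $M_A$,*

$$m_h^2\ge m_{h,0}^2-0.0071\,v^2>m_{h,0}^2-(21\ {\rm GeV})^2 .\tag{22}$$

*Proof.* We first bound the solution without neutrinos. Define

$$\kappa=w_0-a,\qquad E=12a^2-\gamma a+G+q_0^2+d_0^2,\qquad \rho=24w_0+12z_0-\gamma .$$

The inequality $G\ge\gamma^2/36$ gives $E\ge3a^2+(\gamma/6-3a)^2\ge3a^2$. Appendix A gives $z_0\le1.028$ and $z_0\le0.65x+0.194$.

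At $\kappa=0.38z_0$ one finds

$$\begin{aligned}
\dot\kappa-0.38\dot z_0&=-E+z_0\,[\,9.1272z_0-21.12a-0.38(C-\gamma)\,]\\
&\le z_0\,[\,9.13z_0-6.08x-1.81\,]<0 .
\end{aligned}$$

Since $\kappa=0$ at $M_S$, and $w_0\ge0.119$ by Eq. (14), it follows that

$$-0.003\le\kappa\le0.38z_0 .\tag{23}$$

Next let $y=z/z_0-1\ge0$. It vanishes at $M_t$ and obeys $\dot y=-(1+y)(9z_0y+2T)$. Introduce

$$\varepsilon=0.045\,t\,(1-5.5t^2),\qquad \eta=\frac{0.17}{49}\left(e^{7t}-1-7t\right).$$

These functions satisfy $\dot\eta=7\eta+0.17t$ and $\eta\le0.146t^2\le\varepsilon\le0.0071$. We claim that the flow stays in the box

$$u\ge u_0-\eta,\qquad w\ge w_*\equiv w_0+2\kappa y-\varepsilon,\qquad 0\le q\le q_*\equiv q_0+\eta,\qquad 0\le d\le d_*\equiv d_0+\eta .\tag{24}$$

It starts there because $\kappa$, $\varepsilon$ and $\eta$ vanish at $M_S$. By Eq. (14), $q_*+d_*=2c_0+2\eta<0.62$. Inside the box, therefore,

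$$q^2+d^2\le q_0^2+d_0^2+1.24\eta .$$

*The face $w=w_*$.* Substitution into Eq. (5) gives

$$\begin{aligned}
\dot w-\dot w_*\ge{}&4N-4T(a+\kappa y-\varepsilon)+y\,(2E-24\kappa^2+6\kappa z_0+12az_0)\\
&+y^2(12z_0^2-6\kappa z_0-48\kappa^2)+\varepsilon y\,(48\kappa+12z_0)\\
&+(\rho-12\varepsilon)\varepsilon+\dot\varepsilon-1.24\eta .
\end{aligned}$$

The first term displays the cancellation: at $y=\varepsilon=0$, the coefficient of $-4T$ is $a$ rather than $w_0$.

The terms $4T\varepsilon$ and $\varepsilon y(48\kappa+12z_0)$ are non-negative, since $z_0>0.18$. We drop them and apply Eq. (3) with $s=a+\kappa y$. The result is

$$\dot w-\dot w_*\ge J_0+J_1y+J_2y^2,$$

where

$$\begin{aligned}
J_0&=\dot\varepsilon+(\rho-12\varepsilon)\varepsilon-3a^2-1.24\eta,\\
J_1&=2E-24\kappa^2+6\kappa z_0+12az_0-6a\kappa,\\
J_2&=12z_0^2-6\kappa z_0-51\kappa^2 .
\end{aligned}$$

Both $J_1$ and $J_2$ are concave in $\kappa$ and positive at $\kappa=-0.003$. At $\kappa=0.38z_0$,

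$$J_1\ge6a^2+z_0(9.72a-1.1856z_0)>0.04,\qquad J_2>2.3z_0^2 .$$

They are therefore positive throughout the range (23).

For $J_0$, Table I gives $w_0\ge0.2x+0.0175r$. We also have $z_0\ge0.655x$, $\gamma\le4.53-0.385r$ and $28t\le7.22-2r$. Hence

$$\rho-12\varepsilon-28t\ge12.66x+2.805r-11.84\ge2\sqrt{12.66\times2.805}-11.84>0 .$$

It follows that

$$J_0\ge0.045\,(1+11.5t^2-154t^4)-0.044-0.182t^2>0,$$

because $154t^2<6.5$.

*The remaining faces.* Inside the box, $\sigma\ge\sigma_0+2\kappa y-\varepsilon-\eta$. The terms proportional to $y$ in the resulting bounds on $\dot q$ and $\dot d$ are $-6q_*y(z_0+2\kappa)$ and $-2d_*y(3z_0+2\kappa)$. These are non-positive, as are the terms containing $T$.

Using $\gamma-6z_0\le2.07$ and $\sigma_0\ge0.22$, we obtain on the respective faces

$$\begin{aligned}
\dot q-\dot q_0&\le0.75\eta+q_*(6\varepsilon+10\eta)+12d_*\eta\le6.95\eta+3.72\varepsilon,\\
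\dot d-\dot d_0&\le1.63\eta+2d_*(\varepsilon+\eta)+4(q_*+d_*)\eta\le5.35\eta+1.24\varepsilon,\\
\dot u_0-\dot u&\le(\gamma+1.24)\eta\le5.5\eta .
\end{aligned}$$

The first line uses $\eta\le\varepsilon$, and the last uses $u_0>\eta$. Each bound is at most $\dot\eta$, since $\varepsilon\le0.045t$. This proves Eq. (24).

At $M_t$ we have $y=0$, so Eq. (10) applies with $\varepsilon\le0.0071$. ∎

In particular, $m_{h,0}>128$ GeV implies $m_h>126.3$ GeV. Reference [5] obtains the limit $\tan\beta\le2.5$ without neutrinos from a Higgs mass window ending at 128 GeV, together with the charged Higgs bound. At leading logarithmic order in the neutrino contribution, any seesaw sector can relax this limit only as much as moving the edge of that window by 1.7 GeV would. This is less than the 3 GeV theoretical uncertainty assigned in Refs. [3,5]. For $10\le\tan\beta\le40$, where the bottom and tau couplings matter, the Corollary gives a direct one-loop bound under the assumptions of Theorem 1.

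## V. Conclusion

We have bounded the RG flow of the THDM with GUT scale supersymmetry uniformly over type I seesaw sectors. At leading order, the band $3.18<\tan\beta\le38.5$ previously excluded by vacuum decay is long-lived, and RH neutrinos are not needed to make it so. The obstruction at these values of $\tan\beta$ is the Higgs mass. Neutrinos coupled more strongly than the top quark can only raise that mass. For $\tan\beta\ge2.5$, no neutrino sector can lower its square by more than $(21\ {\rm GeV})^2$.

The proofs use one-loop running and tree-level matching, whereas Refs. [3,5] use two-loop running. We have not repeated their numerical analysis. Theorem 1 does have an explicit tolerance. By Eq. (6), shifting each of $\lambda_1$, $\lambda_2$ and $\lambda_3+\lambda_4$ by at most $\delta$ changes $\lambda_{\rm eff}$ by at most $\delta/2$. The vacuum thus remains long-lived under any corrections with $\delta\le0.03$ that keep $\lambda_4\le0$. This is a quarter of the SUSY value $a$.

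The theorems do not address the nearly non-perturbative corner of Ref. [5] in which two-loop neutrino terms dominate. We also have not sharpened the upper limit on the neutrino Yukawa couplings found there for $\tan\beta<2.5$.

## Appendix A: Bounds on the gauge and Yukawa couplings

### 1. Gauge couplings

The one-loop solutions are

$$1/g^2=2.0209+3r/7,\qquad 1/g'^2=8.5090-r .$$

The functions $\gamma$, $G$ and $P$ are convex in $r$, and $\gamma$ increases with $t$. Their end values give

$$P\le0.172,\qquad\gamma\le4.53-0.385r .$$

The second inequality implies $\gamma-3.93x\le2.07$. We also have $\ddot\gamma=648g^6+1176g'^6\le54$, and $G\ge\gamma^2/36$ by the Cauchy–Schwarz inequality.

Define $C=16x+C_w$, with $C_w=\frac92g^2+\frac{17}6g'^2$. Then $C$ decreases with $r$, and on the whole range

$$C_w>1.83,\quad C-\gamma>16x-1.95,\quad \tfrac92g^2+\tfrac56g'^2>1.4,\quad \tfrac92g^2+\tfrac{15}2g'^2>2.7 .$$

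### 2. Yukawa couplings

Let $D=14\,d/dr$ be the derivative towards higher scales. The one-loop equations are

$$\begin{aligned}
Dz&=z\,(9z+b+2T-C),\\
Db&=b\left(9b+z+2e-16x-\tfrac92g^2-\tfrac56g'^2\right),\\
De&=e\left(5e+6b+\nu-\tfrac92g^2-\tfrac{15}2g'^2\right).
\end{aligned}\tag{A1}$$

For $b=0$, the inequality $T\ge0$ gives $z\ge z_0$.

*Lower bound on $z$.* For every $\tan\beta$ we have $z(M_t)\ge1/1.1286$. Thus $z\ge\zeta$, where $\zeta$ solves the first equation with $b=T=0$ and this initial value. Its standard solution [14] is

$$\frac1\zeta=K\left[1.1286-\frac9{14}\int_{r_0}^r\frac{dr'}{K}\right],\qquad K=\Big(\frac r{r_0}\Big)^{8/7}\Big(\frac{g^2(M_t)}{g^2}\Big)^{3/4}\Big(\frac{g'^2}{g'^2(M_t)}\Big)^{17/84}.$$

Since $D\ln K=C$ decreases, $1/K$ is convex. The midpoint rule therefore bounds the integral from below.

For the partition $r_0,\,1,\,1.4,\,2,\,2.8,\,3.61$, the midpoint values of $1/K$ exceed

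$$0.8132,\quad0.5343,\quad0.3328,\quad0.2031,\quad0.1309 .$$

At $r=1,\ 1.4,\ 3.61$ one has $K=1.4727,\ 2.3012,\ 9.232$. At these points $r\zeta$ therefore exceeds $0.684$, $0.711$ and $0.705$. At $r_0$ it exceeds $0.655$.

Furthermore,

$$14\,\frac{d\ln(r\zeta)}{d\ln r}=9r\zeta-2-rC_w ,$$

and $rC_w$ is strictly increasing. Every stationary point of $r\zeta$ is thus a maximum, so its minimum on any interval occurs at an end. This proves Eq. (12).

*Upper bounds on $b$ and $e$.* In case (b), the initial values obey $x/b\ge3.455$ and $e\le0.164$. As long as $e\le0.2$, Eq. (A1) gives $D(x/b)\ge x(2x/b-9)$. Therefore

$$x/b\ge4.5-1.045\,(r/r_0)^{1/7}>3.18 .$$

It follows that $De\le e(1.92x-0.7)\le1.41xe$, and so

$$e\le0.164\,(r/r_0)^{1.41/14}<0.193 .$$

The value $0.2$ is never reached. This proves Eq. (13).

*Upper bound on $z$ without neutrinos.* Let $T=0$ and $\tan\beta\ge2.5$, so that $z(M_t)\le1.028$ and $r_0z(M_t)\le0.76$. Put $\bar z=z(M_t)(r/r_0)^{-0.7}$. The tangent at $r=1.44$ to the concave function $0.76(r/r_0)^{0.3}$ gives

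$$r\bar z\le0.65+0.194r .$$

As long as $b\le0.32x$, we then have

$$r(9\bar z+b-C)\le6.17+1.746r-16-1.83r<-9.8=r\,D\bar z/\bar z .$$

Hence $z\le\bar z$. For $b=0$ this gives the bounds used in Theorem 3.

For $3\le\tan\beta\le40$, it gives $z\le z(M_t)<0.985$ as long as $b\le0.32x$. The preceding estimate gives $b<x/3.18$ as long as $z\le1$. Both conclusions are strict, so neither condition can be the first to fail. The model without neutrinos therefore satisfies (b).

## Appendix B: Verification of the inequalities on the walls

On each interval of Table I the slopes in Eq. (20) are constant. We first reduce the inequalities to the two end points.

On any of these intervals, the function $x=1/r$ lies below its chord by at most $(\Delta\sqrt x)^2<0.0076$. The function $\gamma$ lies below its chord $\tilde\gamma$ by at most $54(\Delta t)^2/8<0.006$. For a function $f$ linear in $r$, we have $xf=f(0)\,x+{\rm const}$, where $f(0)$ is its intercept at $r=0$.

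**The function $F_d$.** The product $\gamma\bar d$ is convex, because both factors are positive, increasing and convex in $t$. Since $\bar d(0)<2$, the term $x(3.84-1.92\bar d)$ is also convex. Thus $F_d$ is convex, and its maximum is at an end.

**The function $F_c$.** Every term is convex except $-6Rx\bar c$. Since $\bar c(0)<0.36$, $F_c$ exceeds its larger end value by less than $4.2\times0.36\times0.0076<0.012$.

**The function $F_u$.** Replacing $\gamma$ by $\tilde\gamma$ changes it by less than $0.001$. The result is concave, since $\Sigma$ is convex and $u_-$ decreases with $t$. Thus $F_u$ falls below its smaller end value by less than $0.001$.

**The function $F_\omega$.** The same replacement changes it by less than $0.002$ and gives

$$Bx^2+x\ell+\left(\tilde\gamma\omega-15\omega^2-\Sigma\right),\qquad B=12R^2-2.4R-3.4,\qquad \ell=0.2\tilde\gamma-(12R+6)\omega .$$

The expression in parentheses is concave, because $\omega$ does not increase with $t$. Since $\ell(0)<1$, the term $x\ell$ lies below its chord by less than $0.008$. The term $Bx^2$ does so by at most $\frac34B(\Delta r)^2x_{\max}^4<0.016$. Thus $F_\omega$ falls below its smaller end value by less than $0.03$.

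Table II lists the slopes and the relevant end values, obtained by direct substitution into Eqs. (16)–(19).

**Table II.** Slopes of the walls and extreme end values of the functions $F$, rounded to three decimals.

| Interval in $r$ | $\dot{\bar d}$ | $\max F_d$ | $\dot{\bar c}$ | $\max F_c$ | $\dot u_-$ | $\min F_u$ | $\dot\omega$ | $\min F_\omega$ |
|---|---|---|---|---|---|---|---|---|
| 3.6099–3.2 | 1.264 | 1.247 | 0.649 | 0.609 | −0.239 | −0.226 | −0.273 | −0.237 |
| 3.2–2.8 | 1.190 | 1.178 | 0.735 | 0.691 | −0.280 | −0.254 | −0.280 | −0.227 |
| 2.8–2.4 | 1.225 | 1.199 | 0.805 | 0.779 | −0.315 | −0.296 | −0.245 | −0.213 |
| 2.4–2.0 | 1.330 | 1.304 | 0.910 | 0.871 | −0.385 | −0.357 | −0.245 | −0.188 |
| 2.0–1.7 | 1.493 | 1.451 | 0.980 | 0.932 | −0.467 | −0.419 | −0.187 | −0.133 |
| 1.7–1.4 | 1.773 | 1.738 | 1.027 | 0.971 | −0.513 | −0.498 | −0.093 | −0.057 |
| 1.4–1.2 | 2.100 | 2.048 | 1.050 | 0.996 | −0.630 | −0.570 | −0.140 | −0.061 |
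| 1.2–1.0 | 2.520 | 2.477 | 1.050 | 0.996 | −0.700 | −0.671 | 0 | 0.055 |
| 1.0–0.85 | 2.987 | 2.926 | 1.027 | 0.998 | −0.840 | −0.769 | −0.187 | −0.108 |
| 0.85–0.7393 | 3.416 | 3.369 | 1.012 | 0.924 | −0.886 | −0.855 | −0.127 | 0.010 |

In every row the four margins exceed $0.010$, $0.025$, $0.012$ and $0.031$ respectively. These are larger than the allowances $0$, $0.012$, $0.001$ and $0.03$ found above. This proves Eq. (20).
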